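# Failure of the Pohožaev identity for the fractional Laplacian and the fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct positive, continuous, finite-energy solutions of $(-\Delta)^s_pu=f(u)$, in $\mathbb R^N$ and in balls, that violate the Pohožaev identity. We also construct positive solutions in a ball for strictly supercritical $f$. The nonlinearity is Hölder continuous if $sp<p-1$, which includes the fractional Laplacian with $s<1/2$. It is of class $C^1$ if $sp<(p-2)/3$. For continuous $f$ in $\mathbb R^N$, the threshold $sp=p-1$ is sharp.

## 1. Introduction

Let $N\ge2$, $0<s<1<p$, $\sigma=sp<N$ and $p^*=Np/(N-\sigma)$. Put $J(t)=|t|^{p-2}t$ and
$$Lu(x)=\mathrm{p.v.}\!\int J(u(x)-u(x'))K(x-x')\,dx',\qquad [u]^p=\frac12\iint|u(x)-u(x')|^pK .$$
The kernel $K(x)=c|x|^{-N-\sigma}$ is normalized by $\int_{\mathbb R^{N-1}}K(y,\cdot)=k(y):=\sigma|y|^{-1-\sigma}$. We study weak solutions of
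$$Lu=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega. \tag{1}$$
With $F(t)=\int_0^tf$, set
$$\mathcal P(u)=\frac{N-sp}{p}[u]^p-N\int F(u).$$
The Pohožaev identity says that $\mathcal P(u)=0$ if $\Omega=\mathbb R^N$, and that $\mathcal P(u)=-c\int_{\partial\Omega}|u/d^s|^p\,x\cdot\nu$ if $\Omega$ is bounded, where $d$ is the distance to $\partial\Omega$. It excludes nontrivial bounded solutions in star-shaped domains when
$$tf(t)>p^*F(t)\quad\text{for all }t\ne0. \tag{2}$$

**Previous results.** Ros-Oton and Serra [11] proved the identity for $p=2$ and locally Lipschitz $f$. For $p=2$ in $\mathbb R^N$ it is known for continuous $f$ if $s>1/2$, and for $f\in C^{0,\gamma}$ if $\gamma>1-2s$ [3]. The case of continuous $f$ and small $s$ has remained open; see [3, 4].

Iannizzotto, Liu, Perera and Squassina [7, §7] conjectured the identity and the nonexistence theorem for all $s$ and $p$. Results under additional regularity of $u$ are in [1, 12]. Perera and Sportelli [10] treated sums of two fractional $p$-Laplacians with sufficiently singular weights, without regularity assumptions, and asked about the unweighted case. The strongest result for (1) is due to Ortega [9]: the identity holds for bounded solutions in bounded $C^2$ domains if $f$ is locally Lipschitz and $sp>(p-2)/2$.

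**New results.** We show that both conjectured statements are false in general. Let $0<\gamma\le1$ satisfy
$$(1+2\gamma)\,sp<p-1-\gamma. \tag{3}$$
Below, $C^\gamma$ means $C^1$ when $\gamma=1$.

**Theorem 1.** Assume (3). There is a bounded odd $f\in C^\gamma(\mathbb R)$, with $f'(0)<0$ and $\sup F>0$, with the following property. For $\Omega=\mathbb R^N$ and for every sufficiently large ball, (1) has a positive, bounded, continuous, radial solution $u\in W^{s,p}(\mathbb R^N)\cap L^1$ with $\mathcal P(u)>0$.

**Theorem 2.** Assume (3) and $sp<N-1$, and let $\Omega$ be a ball. There is $f\in C^\gamma_{\rm loc}(\mathbb R)$ satisfying (2) for which (1) has a positive solution $u\in W^{s,p}(\mathbb R^N)\cap C(\mathbb R^N)$.

**Theorem 3.** Let $0\le\gamma\le1$ and $f\in C^{0,\gamma}_{\rm loc}$, where $\gamma=0$ means continuous. Suppose that $(1+\gamma)sp>p-1-\gamma$, or that $(s,p)=(\frac12,2)$. Then every bounded weak solution in $\mathbb R^N$ with $[u]<\infty$ and $F(u)\in L^1$ satisfies $\mathcal P(u)=0$.

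In particular, for bounded solutions in $\mathbb R^N$:

| Setting | The identity holds if | It can fail if |
|---|---|---|
| $p=2$, $f$ continuous | $s\ge1/2$ | $s<1/2$ |
| any $p$, $f$ continuous | $sp>p-1$ | $sp<p-1$ |
| any $p$, $f\in C^1$ | $sp>(p-2)/2$ | $sp<(p-2)/3$ |

We do not close the gap in the last row, and our counterexamples are not pure powers.

**Idea.** The solution in Theorem 1 is close to the indicator function of a thin spherical shell of large radius. Such a shell is not in equilibrium, since curvature pulls it inward. We hold it in place by the attraction of many smaller shells placed on top of it. Each of these is held by still smaller shells, and so on. Every interface is then in equilibrium, and the unbalanced force is lost in a Cantor set of spheres.

Passing an error to smaller scales is inspired by convex integration [5], although we use a single fixed point argument. Treating thin layers as interacting particles is familiar from dislocation models [6].

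## 2. Tools

In Sections 2–6 we assume (3), so $\sigma<p-1$.

We use two estimates from [8]. If $v$ is bounded on $\mathbb R^N$ and $Lv$ is bounded in a ball, then $v$ satisfies a uniform Hölder estimate in smaller balls. If moreover $v$ has finite energy and is constant outside the ball, the estimate is global.

We also use the Caccioppoli inequality. If $|v|,|c|\le2$ and $\zeta$ is a cutoff between balls $B'\Subset B$, then
$$C^{-1}\iint_{B'\times B'}|v(x)-v(x')|^pK\le\int\zeta^p(v-c)Lv+C\sup_B|v-c|. \tag{4}$$
Consequently, bounded families of solutions with bounded right sides are locally uniformly precompact, and their limits solve the limiting equations.

**Lemma 1.** Let $|v|\le A$ on $\mathbb R^N$. Assume that $v$ and $Lv$ are continuous wherever the equation is used.

(a) If $v(x)\le v(x_0)+\kappa|x-x_0|$ near $x_0$, then $\int J(v(x_0)-v(x'))K(x_0-x')\,dx'\le Lv(x_0)$.

(b) There is $C_0$ such that, if $Lv<-C_0A^{p-1}\rho^{-\sigma}$ in $B_\rho(x_0)\cap\{v>t\}$, then $v(x_0)\le t$.

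*Proof.* (a) Let $\phi=v(x_0)-\eta+(\kappa+1)|x-x_0|$ in a small ball $B_\varrho(x_0)$, and $\phi=v$ outside. Since $\sigma<p-1$, $L\phi$ is an absolutely convergent integral near $x_0$, continuous in $(x,\eta)$. The function $(v-\phi)_+$ is nonzero and supported in $\overline B_\eta(x_0)$. Monotonicity of $L$ gives $\int(Lv-L\phi)(v-\phi)_+\ge0$. Let $\eta\to0$, then $\varrho\to0$.

(b) If $v(x_0)>t$, apply (a) at a maximum point of $v(x)-4A|x-x_0|/\rho$. ∎

The lemma also applies to $-v$. We call the following consequence the *barrier estimate*. Suppose that $|v|\le2$, and that in $B_\rho(x_0)$ we have $Lv=\Lambda(\chi-h(v))+O(1)$ and $\chi\le h(t)$, with $h$ strictly increasing. Then $v(x_0)\le t+\eta$ once $\Lambda$ and $\Lambda\rho^\sigma$ are large in terms of $\eta$. The same holds with both inequalities reversed.

For a vector field $X$, put
$$K_X=(\operatorname{div}X(x)+\operatorname{div}X(x'))K(x-x')+(X(x)-X(x'))\cdot\nabla K(x-x'),$$
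so that $|K_X|\le C\|\nabla X\|_\infty K$. Call a solution of $Lv=g(x,v)$ *stationary* in an open set $O$ if
$$\frac1{2p}\iint|v(x)-v(x')|^pK_X=\int(\mathcal G\operatorname{div}X+X\cdot\nabla_x\mathcal G)(x,v(x))\,dx \tag{5}$$
for all $X\in C_c^\infty(O)$, where $\partial_t\mathcal G=g$.

If $v$ is changed outside an open set $U$ to a bounded function $\tilde v$, then in $U$ the right side $g(x,t)$ is replaced by
$$g(x,t)-\int_{U^c}[J(t-v(x'))-J(t-\tilde v(x'))]K(x-x')\,dx'. \tag{6}$$
Splitting the double integral in (5) shows that stationarity in $U$ is preserved.

Let $\Omega$ be a ball centered at $0$. Let $\mathcal X$ be the set of continuous radial functions equal to $1$ outside $\Omega$, with the uniform metric. Let $\Pi$ be a countable product of compact intervals.

**Lemma 2.** Let $g[\pi,z](x,t)$ be bounded, radial in $x$, and jointly continuous on $\Pi\times\mathcal X\times\mathbb R^N\times\mathbb R$. Attach to each coordinate $\pi_i$ a continuous function $\mathcal E_i(\pi,z)$. Then there is $(\pi,z)\in\Pi\times\mathcal X$ such that:

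1. $z-1\in W^{s,p}(\mathbb R^N)$ and $Lz=g[\pi,z](x,z)$ in $\Omega$.
2. $z$ is stationary in the part of $\Omega$ where $\nabla_xg$ exists and is jointly continuous for arguments near $(\pi,z)$.
3. If $\mathcal E_i>0$, then $\pi_i$ is the left endpoint of its interval. If $\mathcal E_i<0$, it is the right endpoint.

*Proof.* Let $\rho$ be a radial mollifier of width $\eta$. Given $(\pi,z)$, put $g_\eta=g[\pi,z](\cdot,\rho*z)$ and solve $Lz'=\rho*g_\eta$ in $\Omega$, with $z'=1$ outside. Let $\pi_i'$ be the projection of $\pi_i-\mathcal E_i$ onto its interval. By the global Hölder estimate and the Schauder–Tychonoff theorem, this map has a fixed point $(\pi_\eta,z_\eta)$.

Along a sequence $\eta\to0$, the parameters converge and $z_\eta$ converges uniformly. The right sides converge uniformly too, so $z_\eta-1$ converges strongly in $W^{s,p}$. This gives 1 and 3.

The function $z_\eta$ minimizes the convex functional $\frac1p[z]^p-\int_\Omega(\rho*g_\eta)z$. Differentiating along the flow of $X$, we find that the left side of (5) for $z_\eta$ equals $-\int g_\eta\,\rho*(X\cdot\nabla z_\eta)$. The commutator $\rho*(X\cdot\nabla z_\eta)-X\cdot\nabla(\rho*z_\eta)$ is
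$$\int(z_\eta(x')-z_\eta(x))\big[(X(x')-X(x))\cdot\nabla\rho(x-x')-\operatorname{div}X(x')\,\rho(x-x')\big]dx'.$$
It tends to zero uniformly by equicontinuity. By the chain rule, $-\int g_\eta\,X\cdot\nabla(\rho*z_\eta)$ is the right side of (5) for $\rho*z_\eta$. Letting $\eta\to0$ gives 2. ∎

Property 3 gives the *endpoint rule*: if $\mathcal E_i<0$ whenever $\pi_i$ is the left endpoint, and $\mathcal E_i>0$ whenever it is the right endpoint, then $\mathcal E_i=0$.

## 3. One shell

Fix $a\in[0,1)$ and a continuous function $h$, strictly increasing on $[-2,2]$, with $h(1)=1$ and $\epsilon:=h(a)\ge0$.

A *ramp* is a smooth nondecreasing $\vartheta:\mathbb R\to[0,1]$ with $\{0<\vartheta<1\}=(t_-,t_+)\Subset(a,1)$. Fix a smooth $\omega$ with $\omega=0$ on $(-\infty,1]$, $\omega=1$ on $[2,\infty)$, and $\omega'>0$ on $(1,2)$. Define
$$\Theta(\xi,t)=\omega(\xi)+(1-\omega(\xi)-\omega(-\xi))\vartheta(t).$$
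This function is nondecreasing in $\xi$. It equals $0$ for $\xi\le-2$, $\vartheta(t)$ for $|\xi|\le1$, and $1$ for $\xi\ge2$. Its dependence on $\xi$ will hold a transition layer in place.

**Lemma 3.** There is $c_0>0$, independent of the ramp, such that every solution $V=V(x_1)$, $|V|\le2$, of
$$LV=\Gamma(x_1,V):=\epsilon+(1-\epsilon)\Theta(x_1,V)-h(V)\quad\text{in }\mathbb R^N$$
is nondecreasing and satisfies $V(\xi+1)-V(\xi)\ge c_0$ for $-2\le\xi\le1$.

*Proof.* We use the sliding method [2] with doubled variables. Lemma 1(b) gives $a\le V\le1$, $V(-\infty)=a$ and $V(+\infty)=1$. Suppose that $V$ is not monotone, so that
$$\tau_*=\sup\{\xi'-\xi:V(\xi)>V(\xi')\}>0.$$
For $0<\tau<\tau_*$ and $\kappa>1/\tau$, the function $V(\xi)-V(\xi')-\kappa(\tau-\xi'+\xi)_+$ attains a positive maximum. At a maximum point, $\tau-1/\kappa<\xi'-\xi\le\tau_*$. Lemma 1(a) at $\xi$ and $\xi'$ gives
$$\int\big[J(V(\xi)-V(\xi+y))-J(V(\xi')-V(\xi'+y))\big]k(y)\,dy\le\Gamma(\xi,V(\xi))-\Gamma(\xi',V(\xi')).$$
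The integrand is nonnegative by maximality. The right side is negative if $\xi\le-2$ or $\xi'\ge2$. Thus both points lie in $[-2,2]$, and $\tau_*\le4$.

Let $\tau\to\tau_*$ and $\kappa\to\infty$. The limit points satisfy $\xi'-\xi=\tau_*$ and $V(\xi)=V(\xi')$, so the limiting right side is at most zero. By Fatou's lemma $V$ is $\tau_*$-periodic, which contradicts its limits.

Now consider all nondecreasing $V$ with values in $[a,1]$ for which $LV+h(V)$ is nondecreasing, equals $\epsilon$ for $\xi<-2$, and equals $1$ for $\xi>2$. This class is independent of $\vartheta$, is locally uniformly compact, and contains no constant. If a member were constant on an interval, the integral formula would make $LV$ strictly decreasing there, which is impossible. So every member is strictly increasing, and compactness gives $c_0$. ∎

Fix a ramp with $t_+-t_-<c_0/2$ and
$$\int_t^1(\epsilon+(1-\epsilon)\vartheta-h)\ge0\quad\text{for }a\le t\le1,\quad\text{with equality at }t=a. \tag{7}$$
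Any sufficiently short symmetric ramp works, if its center $t_*$ satisfies $\epsilon(t_*-a)+1-t_*=\int_a^1h$.

Let $R\ge\Lambda^2$, $y=|x|-R$ and $w\in[0.9,1.1]$. Put $\Theta_w(y,t)=\Theta(\Lambda^{1/\sigma}(|y|-w),t)$. For a radial function $v=v(y)$, write $V_\pm(\xi)=v(\pm(w+\Lambda^{-1/\sigma}\xi))$. Define the *holding forces*
$$m_\pm=\Lambda(1-\epsilon)\int_1^2\omega'(\xi)\Big[\int_{V_\pm(\xi)}^1(1-\vartheta)-\int_a^{V_\pm(-\xi)}\vartheta\Big]d\xi .$$
Both inner integrals are nonnegative. Put $W(z)=\int_a^1J(t-z)\,dt$, so that $W(a)=-W(1)=(1-a)^p/p$. The symbol $o_\Lambda(1)$ denotes an error that tends to zero as $\Lambda\to\infty$, uniformly in $R$, $w$ and the solution.

**Lemma 4.** Let $v$ be radial, with $|v|\le2$ and $v=1+o_\Lambda(1)$ for $|y|\ge2$. Suppose that
$$Lv=\Lambda(\chi(y,v)-h(v))+r(y,v)\quad\text{for }|y|<3,$$
where $\chi,r$ are continuous and $|r|\le C$. For $|y|\le0.7$, assume $0\le\chi\le\epsilon$. For $0.7<|y|<3$, assume that $\chi=\epsilon+(1-\epsilon)\Theta_w$, that $|\partial_yr|\le C$, and that $v$ is stationary. Then
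$$m_\pm=-2W(a)(2w)^{-\sigma}+\int_{-0.7}^{0.7}(W(v)-W(a))\,k(w\mp y)\,dy-\int_a^1r(\pm w,t)\,dt+o_\Lambda(1). \tag{8}$$
If $m_+=m_-=0$ and $\Lambda$ is large, then $\Theta_w(y,v(y))=\vartheta(v(y))$ for all $y$.

*Proof.* Let $\bar v$ equal $v$ for $|y|\le0.7$, $a$ for $0.7<|y|<w$, and $1$ otherwise. By the barrier estimate, $v-\bar v\to0$ uniformly away from $|y|=0.7$ and $|y|=w$.

By (4), the local energy in $|y|<2$ is $O(\Lambda)$ per unit area of the sphere $S_R$. In $0.7<|y|<3$, at a fixed distance from the endpoints and from $|y|=w$, (4) gives more. There, both the local energy per unit area and $\Lambda\int(h(v)-h(\bar v))(v-\bar v)\,dy$ tend to zero.

The field $\mathbf n=(R/|x|)^{N-1}x/|x|$ is divergence free, and $|\nabla\mathbf n|\le C/R$ for $|x|\ge R/2$. Use $X=\varphi(y)\mathbf n$ in (5), where $\varphi$ is supported in $|y-w|<0.1$ and equals $1$ for $|y-w|\le0.05$. Divide by the area $|S_R|$.

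With $\mathcal G=\int_a^tg$, the right side is $\int(\varphi'\mathcal G+\varphi\,\partial_y\mathcal G)\,dy$. Consider the part of $\mathcal G$ containing $\Lambda$ on $\operatorname{supp}\varphi'$. Up to $o_\Lambda(1)$ in $L^1$, it is $0$ to the left of $w$. By (7), it is $\Lambda(1-\epsilon)\int_a^1(1-\vartheta)$ to the right. Since $\partial_\xi\Theta=\omega'(\xi)(1-\vartheta)+\omega'(-\xi)\vartheta$, this part contributes $-m_++o_\Lambda(1)$ in total. In the part containing $r$ we may replace $v$ by $\bar v$, and we obtain $-\int_a^1r(w,t)\,dt+o_\Lambda(1)$.

On the left side, pairs with $|x-x'|<0.01$ contribute $o_\Lambda(1)$. Indeed, near $y=w$ we have $|K_X|\le CK/R$, and elsewhere the local energy tends to zero. For the other pairs, apply dominated convergence and integrate out the tangential variables. Up to $o_\Lambda(1)$, the result is
$$\frac1{2p}\iint|\bar v(y)-\bar v(y')|^p\big[\partial_y(\varphi(y)k(y-y'))+\partial_{y'}(\varphi(y')k(y-y'))\big]dy\,dy'.$$
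The integrand vanishes near the diagonal, so we may smooth $k$ evenly near $0$. Symmetry and integration in $y$ then give $-\mathrm{p.v.}\int W(\bar v(y'))k(w-y')\,dy'$. This yields (8) for $m_+$. The proof for $m_-$ is the same.

For the last claim, consider $V=V_+$. The barrier estimate gives $C_1$ such that $v\ge t_+$ for $|y|\ge w+C_1\Lambda^{-1/\sigma}$, and $v\le t_-$ for $|y|\le w-C_1\Lambda^{-1/\sigma}$. Every blow-up limit at $y=w$, at scale $\Lambda^{-1/\sigma}$, is covered by Lemma 3. Hence, for large $\Lambda$,
$$V(\xi')-V(\xi)>t_+-t_-$$
whenever $[\xi,\xi']\subset[-C_1,C_1]$ contains a unit subinterval of $[-2,2]$.

So $V$ cannot be both below $t_+$ somewhere in $[1,2]$ and above $t_-$ somewhere in $[-2,-1]$. One of the two terms in $m_+$ therefore vanishes, and $m_+=0$ forces both to vanish. Thus $V\ge t_+$ on $[1,2]$ and $V\le t_-$ on $[-2,-1]$. The last display extends these bounds to $[1,C_1]$ and $[-C_1,-1]$. The same holds for $V_-$, and the claim follows. ∎

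## 4. A tree of shells

We choose $\delta$ small, then $a>0$ small, then $\Lambda$ large. Constants in $O(\cdot)$ depend only on $N,s,p,\gamma$. In this section, $o(1)$ denotes a quantity that can be made arbitrarily small by choosing $a$ small and then $\Lambda$ large.

### Scales and nonlinearity

Put
$$\epsilon=\tfrac12a^\gamma,\qquad \lambda^\sigma=a^{p-1}/\epsilon,\qquad Q=a\epsilon^2/\lambda,\qquad M=\lfloor Q^{-1/3}\epsilon/\lambda\rfloor,\qquad D=Q^{1/6}.$$
Multiplying heights by $a$ and lengths by $\lambda$ multiplies $Lv$ by $\epsilon$. Condition (3) says exactly that $Q\to\infty$ as $a\to0$. Hence
$$M,D\to\infty,\qquad DM\lambda=o(\epsilon),\qquad \lambda/\epsilon\le1/M=o(aM\lambda). \tag{9}$$

Define $\bar\gamma>\gamma$ by $a^{\bar\gamma}=\epsilon$. Let $h(t)=|t|^{\bar\gamma}\operatorname{sign}t$ on $[-2,2]$. Continue $h$ smoothly and monotonically, so that it is constant for $t\ge3$ and for $t\le-3$, with $|h|\le9$. Take $\vartheta$ from Section 3. Put
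$$P_w(y)=(w-y)^{-\sigma}+(w+y)^{-\sigma},\qquad G=P_1(\tfrac12).$$
Fix $\psi\in C_c^\infty(-1,1)$, independent of $a$, with $\psi(t)=GJ(t-1)$ near $0$ and $\int_0^1\psi=-2^{1-\sigma}/p$. Define
$$\ell(t)=\sum_{n\ge0}\epsilon^n\psi(t/a^n),\qquad \chi_0(t)=(1-\epsilon)\sum_{n\ge0}\epsilon^n\vartheta(t/a^n),\qquad g_0=\Lambda(\chi_0-h)+\ell .$$
The series converge in $C^\gamma$, so $g_0\in C^\gamma$. Note that $\ell=\psi$ on $[a,1]$. We want to solve $Lz=g_0(z)$.

### Geometry

There is one shell of generation $0$, the *root*. Each shell has $2M$ children, arranged in two *clouds* of $M$ shells.

A shell $I$ of generation $n$ has a central radius $R_I$ and a coordinate $y_I=(|x|-R_I)/\lambda^n$. It occupies $|y_I|<w_I$. The root has central radius at least $\Lambda^2$. The parameters attached to $I$ are
$$w_I\in[0.9,1.1],\qquad \theta_I\in[-\delta,\delta],\qquad c_I^\pm\in[0.4,0.6],$$
and the gaps
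$$d^\pm_{I,j}\in\big[A_1\tau_j^{-1/(2+\sigma)},A_2\tau_j^{-1/(2+\sigma)}\big],\qquad \tau_j=D^{-2-\sigma}\frac{\min(j,M-j)}M,\quad 1\le j<M.$$
The constants $A_1<A_2$ are chosen in Step 1 below. The $j$-th child in the cloud $\pm$ is centered at
$$y_I=\pm\Big(c_I^\pm+\lambda\sum_{i<j}d^\pm_{I,i}\Big).$$
All gaps are at least $A_1D\ge10$. Each cloud has length $O(DM\lambda)=o(\epsilon)$ in the coordinate $y_I$.

We first replace $\chi_0$ by
$$\chi(x,t)=(1-\epsilon)\sum_{n\ge0}\epsilon^n\prod_{I\text{ of generation }n}\Theta_{w_I}(y_I,t/a^n),$$
and put $g_{\rm tree}=\Lambda(\chi-h)+\ell$. This function is smooth in $x$ away from the limiting Cantor set of spheres.

### Local equations

Let $z$ be a bounded continuous radial function. In the units of $I$, define $v_I=z/a^n$ for $|y_I|<4$ and $v_I=1$ elsewhere. Let $\chi_I$ be built like $\chi$, with $I$ as the root. The local equation is
$$Lv_I=\Lambda(\chi_I(y,v_I)-h(v_I))+\ell(v_I)-E_I(y,v_I),\qquad y=y_I\in(-3,3). \tag{10}$$

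The external field $E_{\rm root}$ will be specified in each application. For a child $I'$ centered at $y_I=c$, define
$$\epsilon E_{I'}(y,t)=E_I(Y,at)-\psi(at)+\int_{|y_{I'}(x')|\ge4}[J(at-v_I(x'))-J(at-a)]K(x-x')\,dx'. \tag{11}$$
Here $Y=c+\lambda y=y_I(x)$, and the integral is in the units of $I$. By (6) and the relation $\ell(at)=\psi(at)+\epsilon\ell(t)$, equation (10) and stationarity pass from $I$ to $I'$ whenever $|v_{I'}|\le2$.

Fix $q\in(\gamma,p-1)$, with $q<1$ if $\gamma<1$ and $q<2$ if $\gamma=1$. We measure fields by
$$\|E\|=\sup_{|y|\le3}\big(\|E(y,\cdot)\|_{C^q[-2,2]}+\|\partial_yE(y,\cdot)\|_{C^q[-2,2]}\big).$$
Put
$$B(E)=E(0,0)+\frac{E(0,1)-E(0,0)}{p-1}.$$
Regard the members $I_1,\dots,I_M$ of a cloud as intervals in their own unit of length. The attraction across the $j$-th gap is
$$T_j=\sum_{i\le j<l}\int_{I_i}\int_{I_l}|k'(y-y')|\,dy\,dy'.$$
For Lemma 2 we attach the following functions to the parameters.

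| Parameter | Function $\mathcal E$ |
|---|---|
| $d^\pm_{I,j}$ | $\tau_j-T_j$ for that cloud |
| $w_I$ | $m_++m_-$ for $v_I$ |
| $c_I^\pm$ | $\pm\theta_I-B(E_{I'})$, where $I'$ is the first child in that cloud |
| $\theta_I$ | $m_--m_+$ for $v_I$ |

**Proposition 5.** Fix $\delta$ and then $a$ sufficiently small. Suppose that $v=v_{\rm root}$ solves (10) and is stationary away from the Cantor set. Suppose also that
$$|v|\le2,\qquad v=1+o_\Lambda(1)\ \text{ for }|y|\ge2,\qquad \|E_{\rm root}\|\le1/M,$$
and that all parameters satisfy property 3 of Lemma 2. Then, for large $\Lambda$, we have $w_{\rm root}=1+O(\delta)$ and $\chi(x,v(x))=\chi_0(v(x))$ everywhere.

*Proof.* **Step 1: the gaps.** We have $T_j\ge c\,d_j^{-2-\sigma}$. So $T_j>\tau_j$ at the left endpoint if $A_1$ is small.

Let $j_*=\min(j,M-j)$. At most $\min(m,j_*)$ pairs in $T_j$ have $l-i=m$. Each gap $j'$ between the members of such a pair satisfies $\tau_{j'}\le\tau_j(1+m/j_*)$. Their distance is therefore at least $c\,d_j$, and also at least $cA_1m[\tau_j(1+m/j_*)]^{-1/(2+\sigma)}$. Hence
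$$T_j\le C(A_1)\,d_j^{-\sigma/2}\,\tau_j^{\frac{2+\sigma/2}{2+\sigma}}\sum_{m\ge1}\min(m,j_*)\Big(1+\frac m{j_*}\Big)m^{-2-\sigma/2}.$$
The sum is at most $2\sum m^{-1-\sigma/2}$. So $T_j<\tau_j$ at the right endpoint if $A_2$ is large.

The endpoint rule gives $T_j=\tau_j$. With $T_0=T_M=0$, we obtain
$$|T_j-T_{j-1}|\le1/M. \tag{12}$$

**Step 2: the widths.** We prove by induction that every shell has the following properties, with errors uniform in the generation.

- **(H1)** $|v_I|\le2$, and $v_I=1+o_\Lambda(1)$ for $|y|\ge2$.
- **(H2)** There are $\alpha_I,\beta_I$ with $\|E_I-\alpha_I-\beta_It\|\le\delta^2$, $\ |\alpha_I+\frac{\beta_I}{p-1}|\le2\delta$ and $|\beta_I|\le5p\delta$.

They hold for the root with $\alpha=\beta=0$. Assume them for $I$, and write $w=w_I$.

The barrier estimate gives $-o_\Lambda(1)\le v_I\le a+o_\Lambda(1)$ for $|y|\le0.8$. It also gives $v_I=a+o_\Lambda(1)$ in that region at distance at least $\lambda/2$ from the children. So every child satisfies (H1). The error depends only on a bound for $\ell-E_I$, so it does not grow with the generation.

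Let $\bar v_I(y)=a^j$, where $j$ counts the shells containing $y$ among $I$ and its descendants. The barrier estimate gives $v_I-\bar v_I=o_\Lambda(1)$ in $L^1(dy)$, because the descendants $n$ generations below $I$ have total length $O((2M\lambda)^n)$.

Formula (8), with $r=\ell-E_I$, gives
$$\tfrac12(m_++m_-)=\frac{2^{1-\sigma}}p(1-w^{-\sigma})+\alpha_I+\frac{\beta_I}2+O(\delta^2).$$
By the endpoint rule, $m_++m_-=0$. With $c_1=p2^{\sigma-1}/\sigma$, it follows that
$$w_I=1-c_1(\alpha_I+\beta_I/2)+O(\delta^2). \tag{13}$$

**Step 3: the positions of the clouds.** Since $q<p-1$, translates of $J$ vary continuously in $C^q_{\rm loc}$. We may therefore replace $v_I$ by $\bar v_I$ in (11), and spheres by planes, at a cost of $o_\Lambda(1)$ in norm. This gives
$$E_{I'}=\frac{E_I(Y,at)+(P_w(Y)-G)J(at-1)}{\epsilon}-\lambda^\sigma P_w(Y)J(t-1)+S(y,t)+o_\Lambda(1). \tag{14}$$
Here $S$ is the field of the other children. In the units of $I'$,
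$$S(y,t)=\int_{\text{other children}}[J(t-\bar v_I/a)-J(t-1)]\,k(y-y')\,dy',\qquad \|S\|=O(D^{-1-\sigma}).$$
Expand the first term of (14) at $Y=c$, $t=0$. The error is $O((\lambda+a^q)/\epsilon)=o(1)$. Thus $\|E_{I'}-\alpha'-\beta't\|=o(1)$, where
$$\alpha'=\frac{E_I(c,0)+G-P_w(c)}\epsilon,\qquad \beta'=\begin{cases}0,&\gamma<1,\\ 2\big[\partial_tE_I(c,0)+(p-1)(P_w(c)-G)\big],&\gamma=1.\end{cases}$$

The number $\beta'$ is bounded. By (13) and (H2), $\alpha'$ is large and positive at $|c|=0.4$, and large and negative at $|c|=0.6$. The endpoint rule gives $B(E_{I'})=\pm\theta_I$ for the first child in each cloud. Since a cloud has length $o(\epsilon)$, all its members satisfy
$$\alpha'+\frac{\beta'}{p-1}=\pm\theta_I+o(1). \tag{15}$$
In particular $\alpha'=O(1)$, and so
$$P_w(c)=G+\alpha_I+O(\delta^2),\qquad \beta'=\beta_*+O(\delta^2). \tag{16}$$
Here $\beta_*=0$ if $\gamma<1$, and $\beta_*=2(\beta_I+(p-1)\alpha_I)$ if $\gamma=1$. By (H2), $|\beta_*|\le4(p-1)\delta$. Hence (H2) holds for $I'$, which completes the induction.

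**Step 4: the net force.** Put $\Phi_I=\int_a^1[E_I(w_I,t)-E_I(-w_I,t)]\,dt$. We claim that
$$\Phi_I=o(aM\lambda)\quad\text{for every }I. \tag{17}$$
For the root this follows from (9). For a child, use (14). Its first two terms have $y$-derivative $O(\lambda/\epsilon)$. The contribution of $S$ has three parts.

- The other cloud contributes $O(M\lambda^{2+\sigma})=O(1/M)$.
- The child's own cloud, with $\bar v_I/a$ replaced by $a$, contributes $\pm2W(a)(T_j-T_{j-1})$. This is $O(1/M)$ by (12).
- That replacement changes $W(\bar v_I/a)$ by $O(a)$ on a set of length $O(M\lambda)$ in each sibling. The resulting error is $O(aM\lambda D^{-2-\sigma})$.

Now (9) gives (17).

On the children of $I$ we have $0\le\bar v_I\le a^2$, so $W(\bar v_I)-W(a)=a(1+o(1))$. By (8),
$$m_+-m_-=2a\lambda\sum_{I'}w_{I'}\big[k(w-c_{I'})-k(w+c_{I'})\big]+o(aM\lambda),$$
where $c_{I'}$ is the center of the child $I'$. By (16), all the numbers $|c_{I'}|$ agree up to $O(\delta^2)$. By (13), (15) and (16), the children in the cloud $\pm$ have half-width $w_*\mp c_1\theta_I+O(\delta^2)$, with the same $w_*$ for both clouds. Therefore
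$$m_--m_+=aM\lambda\,\big(\kappa_I\theta_I+O(\delta^2)\big),$$
where $\kappa_I$ is bounded below by a positive constant depending only on $s,p$. The endpoint rule gives $m_-=m_+$. With Step 2, we get $m_+=m_-=0$ for every shell.

**Step 5: removing the dependence on $x$.** We show that the $n$-th product in $\chi(x,v)$ equals $\vartheta(v/a^n)$. On the sets $|y_I|\le2$ of generation $n$, this is the last claim of Lemma 4.

Outside these sets the product is $1$, so we need $v\ge a^nt_+$. For $n=0$ this is (H1). For $n\ge1$ it follows from the barrier estimate inside the sets $|y_I|\le2$ of generation $n-1$, and by induction outside them. ∎

## 5. Proof of Theorem 1

Center the root at radius $R=\Lambda^2$, and let $\Omega=B_{R'}$ with $R'\ge2R$. Apply Lemma 2 with $g=g_{\rm tree}$ and
$$E_{\rm root}(y,t)=\int_{|y'|\ge4}[J(t-z(x'))-J(t-1)]K(x-x')\,dx'.$$
The solution is not constant. We have $g\le0$ for $t\ge1$ and $g>0$ for $t\le-1$. So Lemma 1(a), applied at the extrema, gives $-1<z<1$ in $\Omega$.

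The barrier estimate gives $z=1+o_\Lambda(1)$ for $|y|\ge2$, uniformly in $R'$. Hence $\|E_{\rm root}\|=o_\Lambda(1)$, and Proposition 5 gives $Lz=g_0(z)$ in $\Omega$.

Thus $u=1-z$ is a positive solution of (1), with $f(u)=-g_0(1-u)$ on $[0,2]$. We have $f(0)=0$, $f'(0)=-\Lambda\bar\gamma$ and $F(1-a)=-\int_a^1\psi>0$. Extend $f$ to a bounded odd $C^\gamma$ function.

By (7) and scaling, $F(u)\le-\int_z^1\ell$. The right side vanishes for $|y|\ge2$. Write $w=w_{\rm root}=1+O(\delta)$. The convergence in Step 2 gives
$$|S_R|^{-1}\int F(u)\le\frac{2^{2-\sigma}}p+O(\delta)+o_\Lambda(1).$$
Fatou's lemma, applied to pairs with one point inside the root and one outside, gives
$$\liminf_{\Lambda\to\infty}\frac{[u]^p}{|S_R|}\ge\begin{cases}\dfrac{2^{2-\sigma}}{1-\sigma}-O(\delta),&\sigma<1,\\[2mm] +\infty,&\sigma\ge1.\end{cases}$$
If $\sigma<1$, then $(N-\sigma)/(1-\sigma)>N$, because $N\ge2$. In both cases, $\mathcal P(u)>0$ for small $\delta$ and large $\Lambda$, uniformly in $R'$.

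Finally, fix $\Lambda$ and let $R'\to\infty$. Testing with $\min(u/\eta,1)$ and letting $\eta\to0$ gives $\int f(u)\ge0$. Since $f(u)\le-cu$ for $|y|\ge2$, the solutions are bounded in $L^1$. Testing with $u$ then bounds them in $W^{s,p}$.

A subsequence converges locally uniformly to a solution in $\mathbb R^N$, which is positive by Lemma 1(a). The two displayed estimates used only the pointwise barrier bounds, and these persist in the limit. So $\mathcal P(u)>0$ for the limit as well. ∎

## 6. Proof of Theorem 2

We place the whole tree on top of one much larger shell. The oscillations of $g_0$ then become a small perturbation of a supercritical nonlinearity. Keep $\delta,a,M$ fixed as in Proposition 5. In this section $o(1)$ refers to $\Lambda\to\infty$, with $R$ sufficiently large in terms of $\Lambda$.

**Setup.** Let $b=\min(1,p-1)$, so that $\gamma\le b$ and $1+b<p^*$. Let $h_1(t)=1-|1-t|^{b-1}(1-t)$ on $[-2,2]$, extended by constants. Section 3, with $a=0$ and $h=h_1$, provides a ramp $\vartheta_1$ and a function $\Theta^1$. The ramp interval $(t^1_-,t^1_+)$ is centered at $1/(1+b)$. We take it so short that
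$$\Big(\frac{p^*}{1+b}-1\Big)(1-t^1_+)^{1+b}>p^*(t^1_+-t^1_-). \tag{18}$$

Choose $\mu>0$ small, and then $\rho>0$ with $\rho^2$ much smaller than $\mu\min(h(2)-1,\,1-h(t_+))$. Put
$$\kappa=\frac1{10M},\qquad \epsilon_1=\frac\mu\Lambda,\qquad \lambda_1=\kappa\epsilon_1,\qquad a_1^{p-1}=\epsilon_1\lambda_1^\sigma,\qquad \Lambda_1=a_1^{-1/2}.$$
Let $\zeta\in C_c^\infty(-3,3)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-2,2]$. Fix $\psi_1\in C_c^\infty(-1,t^1_-)$ with $\psi_1=-2$ on $[-3\mu,3\mu]$ and
$$\int_0^1\big[\psi_1(t)+\mu(1-h(3))\zeta(t/\mu)\big]dt=-2^{1-\sigma}/p .$$

Let $\Omega=B_{2R}$ and $Y=|x|-R$, and call the unknown $v$. There are two new parameters, $w_1\in[0.9,1.1]$ and $c\in[-\rho/2,\rho/2]$. The tree uses the variables $y=(Y-c)/\lambda_1$ and $z=v/a_1$. Define
$$g=\Lambda_1\big(\Theta^1_{w_1}(Y,t)-h_1(t)\big)+\psi_1(t)+\zeta(t/\mu)\,\epsilon_1g_{\rm tree}(y,t/a_1)+\zeta(t/a_1)\Psi(t),$$
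$$\Psi(t)=2+\Lambda_1h_1(t)+\int_{|Y'|>\rho}J(t-v(x'))K(x_c-x')\,dx',\qquad |x_c|=R+c.$$
Here $\Theta^1_{w_1}$ is formed with $\Lambda_1$, and $v$ is truncated to $[-2,2]$ in the integral. The term $\Psi$ cancels the field of the large shell at the center of the tree.

Let $m^1_\pm$ be the holding forces of the large shell. Attach $m_+^1+m_-^1$ to $w_1$, and $m^1_+-m^1_-$ to $c$. Apply Lemma 2, with $E_{\rm root}$ given by (20) below.

**Step 1: the large shell.** As before, $-1<v<1$ in $\Omega$. The last three terms of $g$ are bounded uniformly in $\Lambda$. So the barrier estimate gives $v\ge-o(1)$ everywhere, and $v-\mathbf 1_{\{|Y|>w_1\}}\to0$ uniformly away from $|Y|=w_1$. Lemma 4 gives
$$m^1_\pm=\frac{2^{1-\sigma}}p(1-w_1^{-\sigma})+o(1).$$
Hence $m^1_++m^1_-=0$ and $w_1\to1$. For $|t|\le3a_1$ it follows that
$$\Psi(t)=2-P_1(c)+o(1)=O(\rho^2)+o(1).$$

**Step 2: the tree.** The function $\tilde v=v\mathbf 1_{\{|Y|<3\rho\}}$ tends to zero uniformly. By (6), for $|Y|<2\rho$,
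$$L\tilde v=\mu(\chi-h(z))-\Lambda_1h_1(v)+O(\rho^2)+o(1).$$
Since $h_1(v)$ has the sign of $v$, Lemma 1(b) gives $|z|\le2$ for $|Y|\le\rho$.

Let $\hat z=z$ for $|Y|\le\rho$ and $\hat z=1$ elsewhere. In the units of the tree, $L\hat z=g_{\rm tree}(y,z)-\hat E(y,z)$ for $|Y|<\rho$, where
$$\epsilon_1\hat E(y,t)=\int_{|Y'|>\rho}\Big\{J(a_1t-v(x'))\big[K(x-x')-K(x_c-x')\big]-J(a_1t-a_1)K(x-x')\Big\}dx'. \tag{19}$$
The integral is in the original units. For $|Y|\le0.9\rho$ it is $O(\rho^2)+o(1)$. For bounded $y$ we have $\hat E=-\kappa P_1'(c)y+o(1)$.

Lemma 1(b) therefore gives $z\ge t_+$ on $\{|y|\ge2,\ |Y|\le0.8\rho\}$. It also gives $z\to1$ locally uniformly in $|y|\ge2$. Consequently, in the units of the tree,
$$E_{\rm root}:=\hat E+\int_{|y'|\ge4}[J(t-\hat z)-J(t-1)]K=-\kappa P_1'(c)y+o(1)\quad\text{in norm}. \tag{20}$$
Thus $\|E_{\rm root}\|\le1/M$, and Proposition 5 applies.

We claim that $z\ge t_+$ also holds for $|Y|>0.8\rho$. Otherwise, let $x_0$ minimize $v$ on $\{|Y|\ge0.6\rho\}$. Then $|Y(x_0)|>0.8\rho$ and $v(x_0)=o(1)$. Since $P_1\ge2$, Lemma 1(a) gives $Lv(x_0)\le-2+o(1)$. But the equation gives
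$$Lv(x_0)\ge-2+\mu(1-h(t_+))-O(\rho^2)-o(1),$$
a contradiction. So $\chi(x,z)=\chi_0(z)$ everywhere, and $v\ge-2a_1$.

**Step 3: the net force.** Let $g_*(t)$ be obtained from $g$ by replacing $\Theta^1_{w_1}$ with $\vartheta_1$, and $\chi$ with $\chi_0$. Put $\mathcal G_*(t)=\int_1^tg_*$. For a radial cutoff $\varphi$, define
$$|S_R|\,\mathcal D(\varphi)=\frac1{2p}\iint|v(x)-v(x')|^pK_{\varphi\mathbf n}-\int\mathcal G_*(v)\operatorname{div}(\varphi\mathbf n).$$
Take $\varphi_1=\zeta(10Y/R)$ and $\varphi_0=\zeta(y)$. Use (5) with $X=(\varphi_1-\varphi_0)\mathbf n$ and $\mathcal G=\int_1^tg$. Along the solution, $\mathcal G-\mathcal G_*$ is zero on $\operatorname{supp}\varphi_1'$ and constant on $\operatorname{supp}\varphi_0'$. The term $\partial_Y\mathcal G$ gives the holding forces. Hence
$$m^1_+-m^1_-=\mathcal D(\varphi_0)-\mathcal D(\varphi_1).$$

For $|Y|\ge2$, the function $u=1-v$ solves $Lu=-\Lambda_1u^b$. Testing with $u$ gives $[v]^p+\int|\mathcal G_*(v)|\le C_\Lambda|S_R|$. Since $|\nabla(\varphi_1\mathbf n)|\le C/R$, we get $|\mathcal D(\varphi_1)|\le C_\Lambda/R$.

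To compute $\mathcal D(\varphi_0)$, pass to the units of the tree, which produces a factor $a_1\epsilon_1$. Localize to $v_{\rm root}$ by (6), and take limits as in Lemma 4. The double integral tends to zero, since the limiting profile is $1$ wherever $\varphi_0\ne1$. The term containing $g_0$ tends to zero by (4). What remains is $\int(\varphi_0'\tilde E+\varphi_0\,\partial_y\tilde E)(y,z)\,dy$, with $\tilde E=\int_1^tE_{\rm root}$. By (20),
$$\mathcal D(\varphi_0)=a_1\epsilon_1\Big(\kappa P_1'(c)\int\varphi_0\,(1-z)\,dy+o(1)\Big).$$
The last integral is at least $1$, and $P_1'(c)$ has the sign of $c$. For large $\Lambda$ and then large $R$, the endpoint rule gives $m^1_+=m^1_-$. So both forces vanish, and Lemma 4 gives $Lv=g_*(v)$ in $\Omega$.

**Step 4: supercriticality.** The function $u=1-v$ solves (1) with $f(u)=-g_*(1-u)$. This $f$ is of class $C^\gamma$ on $[0,1+2a_1]$, which contains the range of $u$. We check (2) on this interval, writing $t=1-u$.

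- If $t^1_-\le t<1$, then $f\ge-\Lambda_1u^b$ and $F\le\Lambda_1\big[(t^1_+-t)_+-u^{1+b}/(1+b)\big]$. So $uf>p^*F$ by (18).
- If $3\mu\le t\le t^1_-$, then $f\ge c\Lambda_1$, while $F\le C$ by (7).
- If $-2a_1\le t\le3\mu$, then $uf\ge2-C\mu$ and $F\le2^{1-\sigma}/p+C\mu$, with $C$ absolute.

For small $\mu$, the last case requires only $2^\sigma(N-\sigma)>N$. The left side is strictly log-concave in $\sigma$. It equals $N$ at $\sigma=0$ and $2^{N-1}\ge N$ at $\sigma=N-1$. So the inequality holds for $0<\sigma<N-1$.

Extend $f$ beyond $1+2a_1$ so that $F(u)/u^{p^*}$ keeps a positive derivative, and then extend it oddly. Rescaling $\Omega$ to the given ball multiplies $f$ by a positive constant, which preserves (2). ∎

## 7. Proof of Theorem 3

We combine the convexity-defect argument of [9, 10] with a bootstrap. If $\gamma>p-1$, replace $\gamma$ by $p-1$; the hypothesis still holds.

Let $u_t$ be the transport of $u$ by the flow of $X\in C_c^\infty$. By a change of variables, $e(t)=\frac1p[u_t]^p-\int F(u_t)$ is smooth in $t$. Testing the equation with $u_t-u$ gives $e(t)-e(0)=A_t-B_t$, where
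$$A_t=\tfrac1p[u_t]^p-\tfrac1p[u]^p-\langle Lu,u_t-u\rangle,\qquad B_t=\int\big(F(u_t)-F(u)-f(u)(u_t-u)\big).$$
By convexity, $A_t$ is a double integral with nonnegative integrand. Also $|B_t|\le C\|u_t-u\|_p^{1+\gamma}$.

Suppose that $u$ belongs locally to the Besov space $B^\nu_{p,\infty}$, with $\nu<1$. This holds for $\nu=s$. Mollifying at scale $|t|$ gives $\|u_t-u\|_p\le C|t|^\nu$. Hence
$$A_t+A_{-t}=B_t+B_{-t}+O(t^2)\le C|t|^{\nu(1+\gamma)}.$$
Take $X$ equal to a coordinate vector $e_i$ on a large ball, and restrict $A_{-t}$ to pairs at distance less than $2|t|$. The convexity defect of $|\cdot|^p$ at $\alpha,\beta$ is at least $c|\alpha-\beta|^p$ if $p\ge2$. It is at least $c|\alpha-\beta|^2(|\alpha|+|\beta|)^{p-2}$ if $p<2$. Using Hölder's inequality in the second case, we obtain on smaller balls
$$|t|^{-N}\int_{|\eta|<2|t|}\|\Delta_\eta\Delta_{te_i}u\|_p^p\,d\eta\le C|t|^{p\nu'},\qquad \nu'=\nu+\frac{\sigma-\nu(p-1-\gamma)}{\max(p,2)}.$$
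Here $\Delta_\eta$ is the difference operator with step $\eta$. Split $te_i=\eta+(te_i-\eta)$ and average over $|\eta|<|t|$. This gives $\|\Delta_{te_i}^2u\|_p\le C|t|^{\nu'}$, so $u\in B^{\nu'}_{p,\infty}$ locally.

If $(1+\gamma)\sigma>p-1-\gamma$, the gain $\nu'-\nu$ is bounded below as long as $\nu\le1/(1+\gamma)$. After finitely many steps we reach $\nu(1+\gamma)>1$. If $\gamma>0$, this gives $B_t=o(t)$. If $\gamma=0$, it gives $u\in W^{1,p}_{\rm loc}$, and continuity of $f$ again gives $B_t=o(t)$. For $(s,p)=(\frac12,2)$, the linear equation with bounded right side gives $u\in H^1_{\rm loc}$ directly, with the same conclusion.

Thus $e(t)-e(0)\ge o(|t|)$ for both signs of $t$, so $e'(0)=0$. Take $X=\zeta(|x|/\rho)\,x$, with $\zeta$ a cutoff equal to $1$ near $0$, and let $\rho\to\infty$. Dominated convergence gives $\mathcal P(u)=0$. ∎

**Remark.** Adding a second fractional $p$-Laplacian only adds a nonnegative term to $A_t$. The same proof therefore gives the unweighted identity asked for in [10], for bounded solutions, when $s_2>\frac12-\frac1{p_2}$.

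## References

1. V. Ambrosio, On the Pohozaev identity for the fractional $p$-Laplacian operator in $\mathbb R^N$, *Bull. Lond. Math. Soc.* 56 (2024).
2. H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, *Bol. Soc. Brasil. Mat.* 22 (1991).
3. J. Byeon, O. Kwon, J. Seok, Nonlinear scalar field equations involving the fractional Laplacian, *Nonlinearity* 30 (2017).
4. S. Cingolani, M. Gallo, K. Tanaka, Normalized solutions for fractional nonlinear scalar field equations via Lagrangian formulation, *Nonlinearity* 34 (2021).
5. C. De Lellis, L. Székelyhidi, Dissipative continuous Euler flows, *Invent. Math.* 193 (2013).
6. M. d. M. González, R. Monneau, Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one, *Discrete Contin. Dyn. Syst.* 32 (2012).
7. A. Iannizzotto, S. Liu, K. Perera, M. Squassina, Existence results for fractional $p$-Laplacian problems via Morse theory, *Adv. Calc. Var.* 9 (2016).
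8. A. Iannizzotto, S. Mosconi, M. Squassina, Global Hölder regularity for the fractional $p$-Laplacian, *Rev. Mat. Iberoam.* 32 (2016).
9. A. Ortega, Boundary concentration and Pohozaev identity for the fractional $p$-Laplacian, arXiv:2611.27394.
10. K. Perera, C. Sportelli, A scaling-based approach to mixed fractional $p$-Laplacian equations in $\mathbb R^N$, arXiv:2611.20796.
11. X. Ros-Oton, J. Serra, The Pohozaev identity for the fractional Laplacian, *Arch. Ration. Mech. Anal.* 213 (2014).
12. X. Ros-Oton, J. Serra, Nonexistence results for nonlocal equations with critical and supercritical nonlinearities, *Comm. Partial Differential Equations* 40 (2015).
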